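\documentclass[11pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\uL}{\underline{\mathbf{L}}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ip}[2]{\langle\, #1\, ,\, #2\,\rangle}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}

\theoremstyle{plain}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Hodge--Riemann Relations and the BGG Complex]{Hodge--Riemann Relations and the BGG Complex of a Compact K\"ahler Manifold}
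\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\setlength{\parskip}{.07in}

\section*{Introduction}

Cup product with $H^1(X,\OO_X)$ assembles the groups $H^p(X,\OO_X)$ of a compact K\"ahler manifold $X$ into a linear complex over a polynomial ring. Lazarsfeld and Popa \cite{LP} used generic vanishing theory to determine how far this complex is exact. From this they computed the regularity of the canonical cohomology of $X$ over an exterior algebra, and derived inequalities among Hodge numbers. The aim of this note is to give a simpler proof of their theorem. We show that the range of exactness, and with it the regularity, follows from the Hodge--Riemann bilinear relations by a few lines of linear algebra.

We begin by fixing notation. Throughout, $X$ is a connected compact K\"ahler manifold of dimension $d$ whose irregularity $q$ is positive. Put
\[ V = H^1(X,\OO_X), \qquad S = \Sym(V^\vee), \]
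and choose dual bases $v_1,\ldots,v_q$ of $V$ and $x_1,\ldots,x_q$ of $V^\vee$. The \emph{BGG complex} $\LL_X$ is
\[
0 \lra S\otimes H^0(X,\OO_X) \lra S\otimes H^1(X,\OO_X) \lra \cdots \lra S\otimes H^d(X,\OO_X) \lra 0,
\]
the differential being multiplication by $\sum x_i\otimes v_i$. On the projective space $\PP$ of lines in $V$ it sheafifies to a complex $\uL_X$ with terms $\OO_\PP(p-d)\otimes H^p(X,\OO_X)$. We write $\FF$ for the cokernel of the map into the last term $\OO_\PP\otimes H^d(X,\OO_X)$.

Let $r$ be the dimension of the Albanese image of $X$, and set $k=d-r$. An \emph{irregular fibration} is a surjective morphism $X\to Y$ with connected fibres, where $Y$ is normal, $0<\dim Y<d$, and a smooth model of $Y$ has maximal Albanese dimension. Here is the theorem in question.

\begin{theoremalpha}[Lazarsfeld--Popa]\label{A}
\begin{enumerate}
\item[(i).] For $p<d-k$, both $\LL_X$ and $\uL_X$ are exact at the term involving $H^p(X,\OO_X)$. For $p=d-k$, the complex $\LL_X$ is not.
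\item[(ii).] If $X$ has no irregular fibration, then $\uL_X$ resolves $\FF$, and $\FF$ is locally free of rank $\chi(\omega_X)$.
\end{enumerate}
\end{theoremalpha}

The proof of (i) runs as follows. After complex conjugation, an element of $\LL_X$ is a holomorphic form $\alpha$ depending polynomially on the $x_i$, and the differential is wedge product with $\sum x_i\eta_i$, where $\eta_i=\bar v_i$. Suppose that $\alpha$ is a cycle orthogonal to all boundaries, and consider the cohomology class
\[ \beta \ = \ \sum_i \bar\eta_i\wedge \frac{\partial\alpha}{\partial x_i}. \]
The orthogonality says exactly that $\beta$ is primitive, so its Hodge--Riemann square is at most zero. The cycle condition shows that this square equals $\sum\|\eta_i\wedge\alpha\|^2$. Thus every holomorphic one-form annihilates $\alpha$, which for a form of degree less than $r$ forces $\alpha=0$.

Statement (i) has an equivalent formulation over the exterior algebra $E=\Lambda^*V$. Give $V$ degree $-1$, and let $Q_X=\bigoplus_j H^j(X,\omega_X)$ be the graded $E$-module with $H^j(X,\omega_X)$ in degree $-j$. One calls $Q_X$ \emph{$m$-regular} if $\Tor^E_i(Q_X,\CC)_{-i-j}=0$ whenever $i\ge0$ and $j>m$.

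\begin{theoremalpha}[Lazarsfeld--Popa]\label{B}
The least $m$ for which $Q_X$ is $m$-regular is $m=k$. Thus $Q_X$ has generators in degree $0$ and a linear free resolution precisely when $X$ is of maximal Albanese dimension.
\end{theoremalpha}

Statement (ii) has numerical consequences. Define integers $\gamma_i$ by the expansion
\[ \sum_{i\ge0}\gamma_i\,t^i \ = \ \prod_{j=1}^d(1-jt)^{(-1)^jh^{d,j}(X)}. \]

\begin{theoremalpha}[Lazarsfeld--Popa; part (iii) is due to Pareschi--Popa]\label{C}
Suppose that $X$ has no irregular fibration.
\begin{enumerate}
\item[(i).] The Schur polynomials in the $\gamma_i$ of weight at most $q-1$, among them $\gamma_1,\ldots,\gamma_{q-1}$, are non-negative.
\item[(ii).] The number $\gamma_i$ vanishes for $\chi(\omega_X)<i<q$.
\item[(iii).] $\chi(\omega_X)\ge q-d$.
\end{enumerate}
\end{theoremalpha}

\noindent Here too there is a simplification. The proofs of (iii) in \cite{PP} and \cite{LP} call on theorems of Evans--Griffith, or else on Le Potier and Kodaira vanishing. We observe instead that one particular section of $\FF$ has a non-empty zero locus which misses a linear space of codimension $d$.

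Let us compare these arguments with earlier work. In \cite{LP}, Theorem \ref{A}(i) is deduced from two substantial results. The first is the theorem of Green and Lazarsfeld \cite[Theorem 3.2]{GL2} that the derivative complex locally computes the higher direct images of the Poincar\'e bundle on $\Pic^0(X)$. The second is the vanishing of these direct images in degrees less than $r$. That was proved for projective $X$ by Hacon \cite{Ha} and Pareschi \cite{Pa}, and in general by Pareschi and Popa \cite{PP}, who combine the generic vanishing theorem \cite{GL1} with analytic Grothendieck duality. The later refinements and extensions in \cite{LPS}, \cite{Lo} and \cite{PS} also go through generic vanishing theory. Gonz\'alez-Alonso \cite{GA} treats related complexes of forms by spectral sequences, under assumptions on degeneracy loci. Our proof of Theorems \ref{A}(i) and \ref{B} uses none of these results, and the Picard torus does not appear in it. Its ingredients are classical. In particular the exchange of one-forms in \eqref{swap} is familiar from \cite{GL1} and \cite{Ca}, and the inner product on polynomials is Fischer's \cite{Fi}. What seems to be new is their combination in Lemma \ref{key}.

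Theorem \ref{A}(ii) is obtained in \cite{LP} from the structure theorem of \cite{GL2} for cohomological support loci. We prove it directly, but for this part the ideas are those of Green and Lazarsfeld: see \cite[Theorem 5.3]{GL2}, and also \cite{CH}. The saving is that, thanks to Lemma \ref{key}, one need only deform a single holomorphic form along a single line, and no higher direct images occur. The description of paracanonical divisors in the last section of \cite{LP} does not depend on Theorem \ref{A}, and we do not discuss it.

Theorems \ref{A}, \ref{B} and \ref{C} are proved in \S1, \S2 and \S3 respectively.

\section{Proof of Theorem \ref{A}}

The proof consists of one lemma and three propositions. We first recall the Hodge theory needed for the lemma.

Fix a K\"ahler form $\kappa$. Write $H^{a,b}\subseteq H^{a+b}(X,\CC)$ for the Hodge components, with $H^{-1,0}=0$, and identify $H^{p,0}$ with the space of holomorphic $p$-forms. For $n\le d$ there is a Hermitian form on $H^n(X,\CC)$ given by
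\[ h(\phi,\psi)\ =\ (\sqrt{-1})^{n^2}\int_X\phi\wedge\bar\psi\wedge\kappa^{d-n}. \]
We use two cases of the Hodge--Riemann relations \cite[Theorem 6.32]{Vo}:
\begin{quote}
The form $h$ is positive definite on $H^{p,0}$ for $p\le d$, and negative definite on the primitive part of $H^{p,1}$ for $p<d$.
\end{quote}
A class in $H^{p,1}$ is primitive when its product with $\kappa^{d-p}$ vanishes in $H^{d,d-p+1}$. By Poincar\'e duality, this is the same as being $h$-orthogonal to $\kappa\wedge H^{p-1,0}$.

Let $p<d$, and take $\eta,\eta'\in H^{1,0}$, $\phi,\phi'\in H^{p,0}$ and $\psi\in H^{p-1,0}$. Then
\begin{align}
h(\bar\eta\wedge\phi\,,\,\kappa\wedge\psi)\ &=\ \sqrt{-1}\;h(\phi\,,\,\eta\wedge\psi), \label{adj}\\
h(\bar\eta\wedge\phi\,,\,\bar\eta'\wedge\phi')\ &=\ -\,h(\eta'\wedge\phi\,,\,\eta\wedge\phi'). \label{swap}
\end{align}
Both come from reordering the integrand. For the first, move $\bar\eta$ past $\phi$ and note that $(-1)^p(\sqrt{-1})^{2p+1}=\sqrt{-1}$. For the second, interchange the two one-forms in $\bar\eta\wedge\phi\wedge\eta'\wedge\bar\phi'$.

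Next, give $R=\CC[x_1,\ldots,x_\ell]$ the Hermitian inner product for which the monomials are orthogonal and $\|x_1^{a_1}\cdots x_\ell^{a_\ell}\|^2=a_1!\cdots a_\ell!$. Multiplication by $x_i$ is then adjoint to $\partial/\partial x_i$. Denote by $\langle\ ,\ \rangle$ the tensor product of this inner product with $h$. It is positive definite on $R\otimes H^{p,0}$ and negative definite on $R\otimes H^{p,1}_{\rm prim}$. It also satisfies \eqref{adj} and \eqref{swap}, where now $\phi,\phi',\psi$ may have coefficients in $R$.

\begin{lemma}\label{key}
Let $\eta_1,\ldots,\eta_\ell$ be holomorphic one-forms, and let $D$ denote wedge product on the left with $\sum x_i\eta_i$. Suppose that $p<d$, and that $\alpha\in R\otimes H^{p,0}$ satisfies
\[ D\alpha=0 \qquad\text{and}\qquad \alpha\perp D(R\otimes H^{p-1,0}). \]
Write $\alpha_i=\partial\alpha/\partial x_i$. Then $\eta_i\wedge\alpha=0$ for every $i$, and the class
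\[ \beta\ =\ \sum_i\bar\eta_i\wedge\alpha_i\ \in\ R\otimes H^{p,1} \]
is zero.
\end{lemma}

\begin{proof}
For any $\psi\in R\otimes H^{p-1,0}$, formula \eqref{adj} gives
\[ \ip{\beta}{\kappa\wedge\psi}\ =\ \sqrt{-1}\,\sum_i\ip{\alpha_i}{\eta_i\wedge\psi}\ =\ \sqrt{-1}\,\ip{\alpha}{D\psi}\ =\ 0. \]
So the coefficient of each monomial in $\beta$ is primitive, and $\ip{\beta}{\beta}\le0$, with equality only if $\beta=0$.

Differentiating the equation $D\alpha=0$ with respect to $x_i$ gives $D\alpha_i=-\eta_i\wedge\alpha$. Using first \eqref{swap}, and then the adjointness of $\partial/\partial x_j$ and $x_j$, we find
\[
\ip{\beta}{\beta}\ =\ -\sum_{i,j}\ip{\eta_j\wedge\alpha_i}{\eta_i\wedge\alpha_j}
\ =\ -\sum_i\ip{D\alpha_i}{\eta_i\wedge\alpha}
\ =\ \sum_i\|\eta_i\wedge\alpha\|^2.
\]
The right-hand side is non-negative, so both sides vanish.
\end{proof}

Statement (i) of the theorem follows at once. We use the following elementary fact.
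\begin{equation}\label{div}
\text{\parbox{4.2in}{A non-zero homogeneous element of an exterior algebra which is annihilated by $n$ independent vectors has degree at least $n$.}}
\end{equation}
(Complete the vectors to a basis. Each monomial occurring in the element must then contain all $n$ of them.)

\begin{proposition}\label{exact}
The complexes $\LL_X$ and $\uL_X$ have no cohomology in degrees $p<r$, while $\LL_X$ has non-zero cohomology in degree $r$.
\end{proposition}

\begin{proof}
Let $\eta_1,\ldots,\eta_q$ be the basis of $H^{1,0}$ with $v_i=[\bar\eta_i]$, and take $R=S$. Conjugating both forms and the coefficients of polynomials gives a conjugate-linear isomorphism of $\LL_X$ with $(S\otimes H^{\bullet,0},D)$, so we work with the latter. The $\eta_i$ are the components of the differential of the Albanese map. Hence on a dense open subset of $X$ they span an $r$-dimensional subspace of each cotangent space.

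Let $p<r$, and let $\alpha\in S_m\otimes H^{p,0}$ be a homogeneous cycle. This space is finite-dimensional and polynomials of different degrees are orthogonal, so after subtracting a boundary we may assume that $\alpha$ is orthogonal to all boundaries. By Lemma \ref{key}, each coefficient of $\alpha$ is a $p$-form annihilated by every $\eta_i$. By \eqref{div} it vanishes on a dense open set, and so $\alpha=0$. This proves the exactness of $\LL_X$ in degree $p$, and that of $\uL_X$ follows by sheafifying.

Now number the $\eta_i$ so that $\sigma=\eta_1\wedge\cdots\wedge\eta_r\ne0$. Any product of $r+1$ holomorphic one-forms is zero, so $1\otimes\sigma$ is a cycle. It is not a boundary, since boundaries have no constant term.\footnote{This last paragraph is the argument of \cite{LP}, credited there to a referee, expressed in terms of forms.}
\end{proof}

\begin{remark}[Twisted complexes]
Hodge theory, including the Hodge--Riemann relations, holds with coefficients in a unitary flat line bundle. The same proof, applied to $L^{-1}$-valued forms, therefore shows that $S\otimes H^\bullet(X,L)$ is exact in degrees less than $r$ for every $L\in\Pic^0(X)$. Together with \cite[Theorem 3.2]{GL2}, this gives back the vanishing theorem for the Poincar\'e bundle quoted in the Introduction.
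\end{remark}

We turn to statement (ii). Identify $V$ with the space of antiholomorphic one-forms. The fibre of $\uL_X$ at a point $[\bar\eta]\in\PP$ is then conjugate to the complex
\begin{equation}\label{fibre}
0\lra H^{0,0}\overset{\eta\wedge}{\lra}H^{1,0}\overset{\eta\wedge}{\lra}\cdots\overset{\eta\wedge}{\lra}H^{d,0}\lra0 .
\end{equation}
For $\xi\in V$, let $L_\xi$ be the trivial $C^\infty$ line bundle with the holomorphic structure $\dbar+\xi\wedge$. These bundles form a holomorphic family over $V$, and the homomorphism $\xi\mapsto L_\xi$ is the universal covering of $\Pic^0(X)$.

Two more textbook results will be needed. The $\partial\dbar$-lemma \cite[Proposition 6.17]{Vo} says that a closed form of pure type which is $d$-exact or $\partial$-exact is $\dbar\partial$-exact. Grauert's theorem \cite[Theorem I.8.5]{BHPV} says that for a holomorphic family of vector bundles on $X$ parametrized by a manifold, the loci where $h^0\ge n$ are closed analytic sets, and that where $h^0$ is locally constant every section extends holomorphically to nearby members of the family.

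\begin{proposition}\label{deform}
Let $\eta\ne0$, and suppose that \eqref{fibre} is not exact at $H^{p,0}$ for some $p<d$. Then
\[ H^0(X,\Omega^p_X\otimes L_{t\bar\eta})\ne0\qquad\text{for all } t\in\CC. \]
\end{proposition}

\begin{proof}
Choose a non-zero $\phi_0\in H^{p,0}$ which is annihilated by $\eta$ and orthogonal to $\eta\wedge H^{p-1,0}$. Lemma \ref{key}, with $\ell=1$ and $\alpha=x_1\phi_0$, shows that $\bar\eta\wedge\phi_0$ is $d$-exact. We claim that there are $\partial$-exact $(p,0)$-forms $\phi_1,\phi_2,\ldots$ with
\[ \dbar\phi_{n+1}\ =\ -\bar\eta\wedge\phi_n\qquad(n\ge0). \]
The $\partial\dbar$-lemma provides $\phi_1$. For $n\ge1$ the form $\bar\eta\wedge\phi_n$ is $\partial$-exact because $\phi_n$ is, and $\dbar(\bar\eta\wedge\phi_n)=\bar\eta\wedge\bar\eta\wedge\phi_{n-1}=0$. So the same lemma provides $\phi_{n+1}$.

Being $\partial$-exact, $\phi_{n+1}$ is $L^2$-orthogonal to the harmonic forms. If $\lambda$ is the least positive eigenvalue of the $\dbar$-Laplacian on $(p,0)$-forms, it follows that
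\[ \|\phi_{n+1}\|_{L^2}\ \le\ \lambda^{-1/2}\,\|\dbar\phi_{n+1}\|_{L^2}\ \le\ C\,\|\phi_n\|_{L^2}, \]
with $C$ independent of $n$. For small $t$ the series $\sum t^n\phi_n$ therefore converges in $L^2$. Its sum has harmonic part $\phi_0\ne0$, and is annihilated by $\dbar+t\bar\eta\wedge$ in the sense of distributions. It is thus a non-zero holomorphic section of $\Omega^p_X\otimes L_{t\bar\eta}$. The set of $t$ for which such a section exists is analytic, so it is all of $\CC$.
\end{proof}

\begin{proposition}\label{fibration}
Let $\eta\ne0$ and $p<d$. If $H^0(X,\Omega^p_X\otimes L_{t\bar\eta})\ne0$ for all $t\in\CC$, then $X$ has an irregular fibration.
\end{proposition}

\begin{proof}
Let $T\subseteq\Pic^0(X)$ be the smallest closed analytic set containing the $L_{t\bar\eta}$. As the Zariski closure of a non-trivial connected subgroup, $T$ is a connected analytic subgroup, hence a subtorus, of positive dimension. Let $U\subseteq V$ be its tangent space. By Grauert's theorem, $h^0(\Omega^p_X\otimes L_\xi)>0$ for all $\xi\in U$. Fix $\xi\in U$ at which this number is minimal, and a non-zero section $s$ of $\Omega^p_X\otimes L_\xi$. We claim that
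\begin{equation}\label{kill}
\theta\wedge s\ =\ 0\qquad\text{for every holomorphic one-form $\theta$ with } \bar\theta\in U.
\end{equation}

Since $h^0$ is constant on $U$ near $\xi$, the section $s$ extends to a holomorphic family of sections $s(t)$ of $\Omega^p_X\otimes L_{\xi+t\bar\theta}$. Differentiating the equation $\dbar s(t)+(\xi+t\bar\theta)\wedge s(t)=0$ at $t=0$, we get a smooth $(p,0)$-form $s'$ with
\[ \dbar s'+\xi\wedge s'\ =\ -\bar\theta\wedge s. \]
The bundle $L_\xi$ carries the unitary flat connection $d+\xi-\bar\xi$, and on a compact K\"ahler manifold holomorphic forms with unitary flat coefficients are closed. So $\partial s=\bar\xi\wedge s$, or equivalently $\dbar\bar s=\xi\wedge\bar s$. Consequently
\[
\dbar(s'\wedge\theta\wedge\bar s)\ =\ (\dbar s'+\xi\wedge s')\wedge\theta\wedge\bar s\ =\ (\theta\wedge s)\wedge\overline{(\theta\wedge s)}.
\]
Multiply by $\kappa^{d-p-1}$ and integrate. The left side gives zero by Stokes' theorem, and the right side gives a non-zero multiple of $\|\theta\wedge s\|^2_{L^2}$. This proves \eqref{kill}.

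The inclusion of $T$ in $\Pic^0(X)$ is dual to a surjection of tori $\Alb(X)\to\widehat T$. Let $g:X\to\widehat T$ be its composition with the Albanese map. The forms $\theta$ in \eqref{kill} are exactly the pullbacks under $g$ of the holomorphic one-forms on $\widehat T$. They are not all zero, and by \eqref{div} they span a space of dimension at most $p$ at each point where $s\ne0$. Hence $0<\dim g(X)\le p<d$. In the Stein factorization $X\to Y\to\widehat T$, the variety $Y$ is normal and finite over a torus, so its smooth models have maximal Albanese dimension. Thus $X\to Y$ is an irregular fibration.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Statement (i) is Proposition \ref{exact}. If $X$ has no irregular fibration, Propositions \ref{deform} and \ref{fibration} show that every fibre of $\uL_X$ is exact in degrees $p<d$. Working from the left, we see that all the differentials have constant rank. So $\FF$ is locally free and is resolved by $\uL_X$. Its rank is $\sum_p(-1)^{d-p}h^p(X,\OO_X)$, which equals $\chi(\omega_X)$ by Serre duality.
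\end{proof}

\section{Regularity of the canonical cohomology module}

Here we deduce Theorem \ref{B} from Proposition \ref{exact}. As in \cite{LP}, the link is a standard piece of the BGG correspondence \cite{EFS}. We include its proof for completeness.

\begin{lemma}\label{tor}
The vector space $\Tor_i^E(Q_X,\CC)_{-i-j}$ is dual to the cohomology of $\LL_X$ at $S_i\otimes H^{d-j}(X,\OO_X)$.
\end{lemma}

\begin{proof}
The graded dual of the Koszul complex of $x_1,\ldots,x_q$ is the free resolution
\[ \cdots\lra S_2^\vee\otimes E\lra S_1^\vee\otimes E\lra E\lra\CC\lra0. \]
Here $S_i^\vee$ has degree $-i$, and the differential is $\sum_a x_a^{t}\otimes v_a$, where $x_a^t$ is the transpose of multiplication by $x_a$. Tensoring with $Q_X$ and taking the part of degree $-i-j$, we see that the group in question is the homology of
\[
S_{i+1}^\vee\otimes H^{j-1}(X,\omega_X)\lra S_i^\vee\otimes H^j(X,\omega_X)\lra S_{i-1}^\vee\otimes H^{j+1}(X,\omega_X).
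\]
By Serre duality the transpose of this sequence is, up to the signs of the two maps, the graded piece of $\LL_X$ centered at $S_i\otimes H^{d-j}(X,\OO_X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Lemma \ref{tor} and Proposition \ref{exact}, the groups $\Tor_i^E(Q_X,\CC)_{-i-j}$ vanish for $j>k$, but not for $(i,j)=(0,k)$. They vanish trivially for $j<0$. So they are concentrated in $j=0$ exactly when $k=0$, which is the second assertion.
\end{proof}

\section{Numerical inequalities}

In this section we prove Theorem \ref{C}. The first two parts are argued as in \cite{LP}, and the new point is the proof of (iii). Write $\chi=\chi(\omega_X)$.

\begin{proof}[Proof of Theorem \ref{C}]
By Theorem \ref{A}(ii), $\FF$ is a globally generated vector bundle of rank $\chi$ on $\PP=\PP^{q-1}$. Since $h^{0,d-j}=h^{d,j}$, the resolution $\uL_X$ shows that $c_i(\FF)$ has degree $\gamma_i$ for $i\le q-1$. Schur polynomials in the Chern classes of a globally generated bundle are pulled back from Schubert classes on a Grassmannian, and so are represented by effective cycles (cf.\ \cite[\S8.3]{La}). This gives (i). Part (ii) holds because Chern classes vanish above the rank.

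For (iii), note that $r=d$, since otherwise the Stein factorization of the Albanese map would be an irregular fibration. So there are holomorphic one-forms $\eta_1,\ldots,\eta_d$ whose product $\sigma$ is non-zero at some point $x\in X$. The class $\bar\sigma\in H^d(X,\OO_X)$ defines a section of $\FF$, with zero locus
\[ Z\ =\ \big\{\,[\bar\eta]\in\PP\ \big|\ \sigma\in\eta\wedge H^{d-1,0}\,\big\}. \]
This set contains $[\bar\eta_1]$ and is locally defined by $\chi$ equations, so $\dim Z\ge q-1-\chi$. On the other hand, a one-form dividing $\sigma$ cannot vanish at $x$. Thus $Z$ is disjoint from the locus $\{\bar\eta(x)=0\}$, which is defined in $\PP$ by $d$ linear equations. It follows that $\dim Z\le d-1$, and therefore $\chi\ge q-d$.
\end{proof}

\begin{remark}[Isolated points of the support loci]
In \cite{LP}, Theorem \ref{C} is also proved under the weaker assumption that for each $i>0$ the origin is an isolated point of
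\[ V^i(\omega_X)=\{L\in\Pic^0(X)\mid H^i(X,\omega_X\otimes L)\ne0\}. \]
Our argument covers this case as well. Hodge symmetry and Serre duality give $h^0(\Omega^p_X\otimes L)=h^{d-p}(\omega_X\otimes L)$. So Proposition \ref{deform} alone shows that \eqref{fibre} is exact in degrees $p<d$ for every $\eta\ne0$, and the conclusion of Theorem \ref{A}(ii) holds.

It remains to account for the equality $r=d$ used in (iii). If $q\le d$ it is not needed, because $\chi$ is the rank of $\FF$ and hence non-negative. If $q>d$, take a product $\sigma$ of $r$ holomorphic one-forms, a point $x$ with $\sigma(x)\ne0$, and a holomorphic one-form $\eta\ne0$ vanishing at $x$. Then $\eta$ annihilates $\sigma$ but does not divide it. So \eqref{fibre} is not exact in degree $r$, and $r=d$.
\end{remark}

\begin{thebibliography}{BHPV}

\bibitem[BHPV]{BHPV}
W. Barth, K. Hulek, C. Peters and A. Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.

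\bibitem[Ca]{Ca}
F. Catanese, Moduli and classification of irregular Kaehler manifolds (and algebraic varieties) with Albanese general type fibrations, Invent. Math. \textbf{104} (1991), 263--289.

\bibitem[CH]{CH}
H. Clemens and C. Hacon, Deformations of the trivial line bundle and vanishing theorems, Amer. J. Math. \textbf{124} (2002), 769--815.

\bibitem[EFS]{EFS}
D. Eisenbud, G. Fl\o ystad and F.-O. Schreyer, Sheaf cohomology and free resolutions over exterior algebras, Trans. Amer. Math. Soc. \textbf{355} (2003), 4397--4426.

\bibitem[Fi]{Fi}
E. Fischer, \"Uber die Differentiationsprozesse der Algebra, J. Reine Angew. Math. \textbf{148} (1918), 1--78.

\bibitem[GA]{GA}
V. Gonz\'alez-Alonso, Grassmannian BGG complexes and Hodge numbers of irregular varieties, arXiv:1309.3416.

\bibitem[GL1]{GL1}
M. Green and R. Lazarsfeld, Deformation theory, generic vanishing theorems, and some conjectures of Enriques, Catanese and Beauville, Invent. Math. \textbf{90} (1987), 389--407.

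\bibitem[GL2]{GL2}
M. Green and R. Lazarsfeld, Higher obstructions to deforming cohomology groups of line bundles, J. Amer. Math. Soc. \textbf{4} (1991), 87--103.

\bibitem[Ha]{Ha}
C. Hacon, A derived category approach to generic vanishing, J. Reine Angew. Math. \textbf{575} (2004), 173--187.

\bibitem[La]{La}
R. Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem[LP]{LP}
R. Lazarsfeld and M. Popa, Derivative complex, BGG correspondence, and numerical inequalities for compact K\"ahler manifolds, Invent. Math. \textbf{182} (2010), 605--633; arXiv:0907.0651.

\bibitem[LPS]{LPS}
R. Lazarsfeld, M. Popa and C. Schnell, Canonical cohomology as an exterior module, Pure Appl. Math. Q. \textbf{7} (2011), 1529--1542.

\bibitem[Lo]{Lo}
L. Lombardi, Inequalities for the Hodge numbers of irregular compact K\"ahler manifolds, arXiv:1103.1704.

\bibitem[Pa]{Pa}
G. Pareschi, Generic vanishing, Gaussian maps, and Fourier--Mukai transform, arXiv:math/0310026.

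\bibitem[PP]{PP}
G. Pareschi and M. Popa, Strong generic vanishing and a higher-dimensional Castelnuovo--de Franchis inequality, Duke Math. J. \textbf{150} (2009), 269--285.

\bibitem[PS]{PS}
M. Popa and C. Schnell, Generic vanishing theory via mixed Hodge modules, Forum Math. Sigma \textbf{1} (2013), e1.

\bibitem[Vo]{Vo}
C. Voisin, \emph{Hodge theory and complex algebraic geometry I}, Cambridge University Press, 2002.

\end{thebibliography}

\end{document}
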